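\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\xhdr}[1]{\subsubsection*{#1}}

\title{Why Nine Eighths?\\ A Reflection Proof for the Opinion Formation Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the members of a social network weigh their private beliefs against the
views of their neighbors, they settle on opinions that need not be the best
ones for the group. Bindel, Kleinberg and Oren showed that in an undirected
network the resulting social cost is at most $9/8$ times the optimum. Their
proof uses eigenvalues, and later proofs use local smoothness.

We give a proof of a few lines that needs neither. Reflect each person's
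internal opinion through her equilibrium opinion. The social cost of the
equilibrium profile stays the same while its gradient triples, so the saving
available to a planner grows ninefold. No saving can exceed the whole cost,
and hence the original saving was at most one ninth of it. The same argument
identifies all the worst-case instances and covers arbitrary node weights and
fixed opinions.
\end{abstract}

\section{Introduction}

\xhdr{Opinions at Equilibrium}
Repeated averaging has served as a model of social influence since the work
of DeGroot \cite{degroot}. In the version due to Friedkin and Johnsen
\cite{fj}, each person $i$ has an unchanging \emph{internal opinion}
$s_i\in\mathbb{R}$, which she averages with the views of her neighbors to
form an expressed opinion $z_i\in\mathbb{R}$. Bindel, Kleinberg and Oren
\cite{bko} studied this process as a game on a graph $G=(V,E)$ with edge
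weights $w_{i,j}\ge 0$. Writing $N(i)$ for the neighbors of $i$, player $i$
chooses $z_i$ to minimize
\begin{equation}\label{eq:player}
c_i(z)=(z_i-s_i)^2+\sum_{j\in N(i)}w_{i,j}(z_i-z_j)^2 .
\end{equation}
The \emph{social cost} is $c(z)=\sum_i c_i(z)$, and the \emph{price of
anarchy} (PoA) is the social cost of the Nash equilibrium divided by the
least possible social cost. The main theorem of \cite{bko} says that the PoA
is at most $9/8$ whenever $G$ is undirected, and that this constant is best
possible.

\xhdr{Earlier Proofs of the Bound}
The argument in \cite{bko} solves for the equilibrium and for the optimum,
writes their costs as quadratic forms in $s$, and diagonalizes the two forms
simultaneously. It then maximizes a rational function of an eigenvalue.

The simplest earlier proof that we know is due to Bhawalkar, Gollapudi and
Munagala \cite{bgm}. It uses the local smoothness technique of Roughgarden
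and Schoppmann \cite{rs}, and was extended to vector-valued opinions by
Banihashem et al.\ \cite{multi}. In the notation of \cite{multi}, specialized
to quadratic costs, one looks for constants $\lambda,\kappa>0$ such that for
all real $a,b$,
\begin{equation}\label{eq:smooth}
2a(b-a)\le\lambda b^2-\kappa a^2
\qquad\text{and}\qquad
a(b-a)\le\lambda b^2-\kappa a^2 .
\end{equation}
One takes a linear combination of the players' equilibrium conditions,
regroups it into node terms and edge terms, and applies the first inequality
at each node and the second at each edge. This bounds the PoA by
$\lambda/\kappa$, and optimizing subject to (\ref{eq:smooth}) gives
$\lambda=3/4$ and $\kappa=2/3$. The method also handles non-quadratic costs,
which ours does not.

The constant has an older history as well. As noted in \cite{bko}, the
equilibrium minimizes the social cost with its edge terms halved, so the
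theorem compares two weightings of one least-squares problem. Such
comparisons go back to Kantorovich \cite{kantorovich} and Tukey \cite{tukey},
and $9/8$ is the Kantorovich constant $(M+m)^2/(4Mm)$ for $M=2m$. The ratio
$(M-m)/(M+m)=1/3$ appears in the related inequality of Wielandt (see
\cite{bh}). Our reflection is a relative of a standard device in that
literature, which is to measure the weights $m$ and $M$ from their midpoint.
We do not rely on any of these results.

\xhdr{Our Results: A Proof by Reflection}
At equilibrium, each player is pulled equally hard by her internal opinion
and by her neighbors, in opposite directions. A planner counts the pull of
the neighbors twice, because both ends of an edge pay for it. The planner
therefore feels a net pull of $2-1=1$ unit. Now move each internal opinion to
its mirror image on the other side of the player's equilibrium opinion.
Nobody's cost changes, but the two pulls now agree, and the planner feels
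$2+1=3$ units. Tripling the slope of a quadratic, with its curvature fixed,
multiplies the achievable decrease by nine. Since the new cost cannot fall
below zero, the original cost cannot fall by more than one ninth.

Section~\ref{sec:undirected} writes this paragraph out in symbols. There are
no matrices in the proof, no parameters to choose, and no inequalities like
(\ref{eq:smooth}) to find and verify. The only inequality it uses is that a
social cost is nonnegative.

Figure~\ref{fig:path} illustrates the argument on the tight example from
\cite{bko}, a path on three nodes with unit weights. Here the planner can
lower the cost from $3/8$ to $1/3$, a saving of $1/24$. After the reflection
all three internal opinions coincide, so the planner can save the entire
$3/8=9/24$.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & original instance & reflected instance\\ \hline
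internal opinions & $(0,\frac12,1)$ & $(\frac12,\frac12,\frac12)$\\ \hline
cost of the profile $x=(\frac14,\frac12,\frac34)$ & $3/8$ & $3/8$\\ \hline
optimal opinions & $(\frac13,\frac12,\frac23)$ & $(\frac12,\frac12,\frac12)$\\ \hline
optimal cost & $1/3$ & $0$\\ \hline
\end{tabular}
\caption{\small Reflecting the three-node path through its equilibrium $x$.
The planner moves three times as far and saves nine times as much.}
\label{fig:path}
\end{figure}

\xhdr{Our Results: Worst Cases and Extensions}
This example is typical of the worst case. An instance of positive cost has
PoA exactly $9/8$ if and only if its reflected internal opinions form a
consensus in each connected component. From this we recover the description
of the extremal instances given in \cite{bko}. That paper also extends the
bound, by additional arguments, to players who weight their internal opinions
differently and to networks containing nodes with fixed opinions. We show in
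Section~\ref{sec:extensions} that the reflection applies to both models
directly.

\section{Undirected Graphs}\label{sec:undirected}

Let $G$ be a finite undirected graph, so that $w_{i,j}=w_{j,i}\ge0$. Each
edge is charged to both of its endpoints, and therefore
\begin{equation}\label{eq:social}
c(z)=\sum_i(z_i-s_i)^2+2\sum_{\{i,j\}\in E}w_{i,j}(z_i-z_j)^2 .
\end{equation}
Let $x$ be a Nash equilibrium. Since $x_i$ minimizes (\ref{eq:player}) given
the other opinions, the derivative $\partial c_i/\partial z_i$ vanishes at
$x$. That is,
\begin{equation}\label{eq:nash}
x_i-s_i=-f_i,\qquad\text{where}\quad
f_i=\sum_{j\in N(i)}w_{i,j}(x_i-x_j).
\end{equation}
We state the theorem without division, so that it includes instances whose
optimal cost is zero. By convention these have PoA equal to $1$.

\begin{theorem}[\cite{bko}]\label{thm:main}
For every undirected graph with nonnegative edge weights and every vector $s$
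of internal opinions, a Nash equilibrium $x$ satisfies
$c(x)\le\frac98\,c(z)$ for all $z\in\mathbb{R}^V$. In other words, the PoA is
at most $9/8$.
\end{theorem}

\begin{proof}
We compare $c$ with the social cost $\bar c$ of a second instance on the same
graph, whose internal opinions are the reflections $\bar s_i=2x_i-s_i$.

\begin{lemma}\label{lem:reflect}
$\bar c(x)=c(x)$ and $\nabla\bar c(x)=3\nabla c(x)$.
\end{lemma}
\begin{proof}
The reflection changes $x_i-s_i=-f_i$ into $x_i-\bar s_i=f_i$. This leaves
every square in (\ref{eq:social}) unchanged at $z=x$, and it gives
\[
\frac{\partial c}{\partial z_i}(x)=-2f_i+4f_i=2f_i,
\qquad
\frac{\partial\bar c}{\partial z_i}(x)=2f_i+4f_i=6f_i .\qedhere
\]
\end{proof}

The quadratic polynomials $c$ and $\bar c$ have the same degree-two part $q$,
since that part does not involve the internal opinions. Put $d=z-x$ and
expand both polynomials about $x$:
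\begin{align*}
c(x+d)&=c(x)+\nabla c(x)\cdot d+q(d),\\
\bar c(x+3d)&=c(x)+9\,\nabla c(x)\cdot d+9\,q(d).
\end{align*}
Subtracting the second line from nine times the first yields
\begin{equation}\label{eq:identity}
9\,c(z)-8\,c(x)=\bar c(x+3d)\ge0 .\qedhere
\end{equation}
\end{proof}

We remark on how this relates to \cite{bgm,multi}. For $\lambda=3/4$ and
$\kappa=2/3$, the slacks in (\ref{eq:smooth}) are $(3b-4a)^2/12$ and
$(3b-2a)^2/12$. Summed over the nodes and edges with the weights in
(\ref{eq:social}), they come to $\bar c(x+3d)/12$. The two proofs thus
discard the same quantity. Recognizing it as the social cost of another
instance is what removes the search for $\lambda$ and $\kappa$, the two
scalar inequalities, and the term-by-term accounting.

The theorem is now proved, and Figure~\ref{fig:path} shows that it is tight.
We next use (\ref{eq:identity}) to find all the tight instances. To state the
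answer in the form given in \cite{bko}, let $L$ be the weighted Laplacian of
$G$, defined by $(Lz)_i=\sum_{j\in N(i)}w_{i,j}(z_i-z_j)$. We have
$z^TLz=\sum_{\{i,j\}\in E}w_{i,j}(z_i-z_j)^2$. Hence $I+L$ is invertible, and
$Lz=0$ exactly when $z$ is constant on each connected component, where edges
of weight zero are ignored. Each $c_i$ is convex in $z_i$, so the conditions
(\ref{eq:nash}), which read $(I+L)x=s$, are also sufficient for equilibrium.
In particular, there is exactly one equilibrium.

\begin{corollary}\label{cor:tight}
If $Ls=0$ then $c(x)=0$. If $Ls\neq0$ then the following are equivalent:
\begin{enumerate}
\item The PoA equals $9/8$.
\item The reflected opinions $\bar s=2x-s$ are constant on each connected
component.
\item $s=u+v$, where $Lu=0$ and $Lv=v$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (\ref{eq:social}), an instance has optimal cost zero exactly when its
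internal opinions are constant on each component. So if $Ls=0$ then $c(x)=0$
by Theorem~\ref{thm:main}, and otherwise $\min c>0$. Minimizing
(\ref{eq:identity}) over all $d$ gives
\[
9\min c-8\,c(x)=\min\bar c .
\]
Thus the first statement holds exactly when $\min\bar c=0$, which is the
second statement.

Next, $(I+L)\bar s=2s-(I+L)s=s-Ls$. Since $I+L$ is invertible and commutes
with $L$, the condition $L\bar s=0$ is equivalent to $L^2s=Ls$. If $L^2s=Ls$,
then $v=Ls$ and $u=s-Ls$ are as in the third statement. Conversely, the third
statement gives $L^2s=v=Ls$.
\end{proof}

Consequently, a graph admits internal opinions with PoA $9/8$ if and only if
$1$ is an eigenvalue of its Laplacian. Any graph with an edge of positive
weight can be rescaled to have this property, by dividing all weights by a
nonzero eigenvalue of $L$.

\subsection{Node Weights and Fixed Opinions}\label{sec:extensions}

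Both extensions considered in \cite{bko} are special cases of one model. Give
each player $i$ a finite, possibly empty, list of reference opinions
$s_{i,k}$ with weights $a_{i,k}\ge0$, and let her cost be
\[
c_i(z)=\sum_k a_{i,k}(z_i-s_{i,k})^2+\sum_{j\in N(i)}w_{i,j}(z_i-z_j)^2,
\]
where $N(i)$ is the set of players adjacent to $i$ and $w_{i,j}=w_{j,i}\ge0$.
Lists of length one give arbitrary node weights, including zero. Listing the
opinions of the non-strategic neighbors of $i$ gives the model with fixed
opinions. Equilibria need no longer be unique, but the bound holds for each
of them.

\begin{proposition}
In this model, every Nash equilibrium $x$ satisfies $c(x)\le\frac98\,c(z)$
for all $z$, where $c=\sum_i c_i$.
\end{proposition}

\begin{proof}
With $f_i$ as in (\ref{eq:nash}), the equilibrium condition is
$\sum_k a_{i,k}(x_i-s_{i,k})=-f_i$. Let $\bar c$ be the social cost obtained
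by replacing each $s_{i,k}$ with $2x_i-s_{i,k}$. This negates each difference
$x_i-s_{i,k}$. So $\bar c(x)=c(x)$, and the $i$th partial derivatives of $c$
and $\bar c$ at $x$ are again $-2f_i+4f_i$ and $2f_i+4f_i$. The two
polynomials have the same degree-two part and $\bar c\ge0$, so
(\ref{eq:identity}) follows as before.
\end{proof}

\end{document}
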